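\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$\medskip}

\newcommand{\Sn}{{\mathcal S}_n}

\begin{document}

\begin{center}
{\bf \Large Cycles, Left-to-Right Maxima and Binary Words}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Cori proved that the number of cycles and the number of left-to-right maxima
have a symmetric joint distribution on $\Sn$. We give a short proof. A
permutation is encoded by $n$ binary words, in such a way that $v$ is a
left-to-right maximum when the $v$-th word begins with $1$, and $v$ is the
largest element of its cycle when this word ends with $1$. The symmetry is
obtained by reading each word backwards. The same words encode rooted
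hypermaps, and they give an inductive formula for the number of hypermaps by
darts, vertices and hyper-edges.
\end{abstract}

\section*{Introduction}

The number of cycles and the number of left-to-right maxima of a permutation
are both distributed according to the Stirling numbers of the first kind.
G.-N. Han and D. Foata conjectured that their joint distribution is symmetric.
This is the main theorem of R. Cori's paper \cite[Theorem 2]{cori}. His proof
splits a permutation into indecomposable factors, turns each factor into a
rooted hypermap by the bijection of P. Ossona de Mendez and P. Rosenstiehl
\cite{omr}, exchanges vertices and hyper-edges, and goes back.

Other proofs use a third statistic. One shows that cycles can be traded for
right-to-left minima without disturbing the left-to-right maxima, and one then
inverts the permutation. Cori makes this trade with two bijections onto labeled
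Dyck paths, one of them due to E. Roblet and X. G. Viennot \cite{rv}. Foata and
Han \cite{fh} make it by combining a new code, the B-code, with the Lehmer
code. Theirs is the simplest earlier proof that we know, and it applies to
set-valued statistics; S. Poznanovi\'c \cite{poz} extended the trade to Ferrers
boards. The symmetry can also be extracted from a continued fraction of
A. D. Sokal and J. Zeng \cite[Theorem 2.1(b)]{sz}, which they prove with
labeled Motzkin paths.

\bigskip

The proof given here uses neither hypermaps nor a third statistic, and it does
not split the permutation into factors. Of the two codes of Foata and Han it
keeps only the B-code, in a mirror form: Lemma~\ref{code} is essentially
theirs, and we prove it in a few lines. The rest is replaced by one
observation. If the places of each letter in the code are recorded by a binary
word, then the two statistics sit at the two ends of these words. It is
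therefore enough to reverse them. Such a reversal was used by A. Kasraoui
\cite[Remark 3.1]{kas}, in the language of compositions, to exchange ascents
and descents in fillings of polyominoes. We have not found it applied to
cycles. Since the words can be reversed independently, the proof also shows
that the exchange can be made one element at a time.

\bigskip

Section 1 contains the whole proof of the main theorem. The other two sections
are applications of the same words: Section 2 relates indecomposable
permutations to rooted hypermaps, and Section 3 enumerates them and recovers
Cori's inductive formula. No result from the literature is assumed.

\section{Permutations and binary words}

We write $[v]=\{1,\ldots,v\}$, and $\Sn$ for the set of permutations of $[n]$.
A {\em cycle maximum} of $\theta\in\Sn$ is the largest element of one of its
cycles. A letter is a {\em left-to-right maximum} of a word if it is the
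largest letter of some prefix; this applies to $\theta$, read as the word
$\theta(1)\ldots\theta(n)$. The permutation $\theta$ is {\em indecomposable} if
$\theta([v])\neq[v]$ for $1\leq v<n$. The length of a binary word $w$ is
denoted by $|w|$, and its number of zeros by $|w|_0$.

\subsection{The code of a permutation}

\begin{Definition}
The {\em code} of $\theta\in\Sn$ is the word $f=f_1\ldots f_n$, where $f_i$ is
the first term of the sequence $\theta(i),\theta^2(i),\ldots$ that is at least
$i$.
\end{Definition}

\begin{Lemma}\label{code}
Every word $f$ with $i\leq f_i\leq n$ for all $i\in[n]$ is the code of exactly
one $\theta\in\Sn$. An element $i$ is a cycle maximum of $\theta$ if and only
if $f_i=i$, and for all $i$
\begin{equation}\label{max}
\max(f_1,\ldots,f_i)\ =\ \max(\theta(1),\ldots,\theta(i)).
\end{equation}
In particular $f$ and $\theta$ have the same left-to-right maxima.
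\end{Lemma}

\begin{proof}
Build the cycles of $\theta$ by inserting $n,n-1,\ldots,1$ in this order. The
element $i$ either starts a new cycle, and then $f_i=i$, or is put just before
any one of $i+1,\ldots,n$, and then that element is $f_i$. This proves the
first two assertions.

Each $f_j$ is equal to $\theta(k)$, where $k$ is $j$ or a skipped term, so that
$k\leq j$. This gives $\leq$ in (\ref{max}). If $\theta(j)$ is the largest of
$\theta(1),\ldots,\theta(i)$, then $\theta(j)\geq i\geq j$, so that
$f_j=\theta(j)$. This gives $\geq$.
\end{proof}

\subsection{Main result}

\begin{Theorem}\label{main}
There is an involution $\Phi$ of $\Sn$ which exchanges the set of cycle maxima
with the set of left-to-right maxima, and which preserves indecomposability.
Hence the number of permutations of $\Sn$ having $p$ cycles and $q$
left-to-right maxima is symmetric in $p$ and $q$, and so is the number of
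indecomposable ones.
\end{Theorem}

\begin{proof}
Write a code into a row of $n$ empty cells by placing first all the letters
$1$, then all the letters $2$, and so on. The letter $v$ may be put in any
subset of those among the first $v$ cells that are still empty, except that $n$
must fill them all. Record the choice by a binary word $w_v$, with one digit
for each of these empty cells, from left to right: $1$ if the cell receives
$v$, and $0$ otherwise. By Lemma~\ref{code} this is a bijection from $\Sn$ onto
the sequences $(w_1,\ldots,w_n)$ of binary words such that
\begin{equation}\label{hist}
|w_1|=1,\qquad |w_{v+1}|=|w_v|_0+1\quad (v<n),\qquad |w_n|_0=0.
\end{equation}
The digits of $w_v$ stand for the letters $\geq v$ of $f_1\ldots f_v$. The last
of these letters is $f_v$, and the first of them is the first letter $\geq v$
of $f$. So, again by Lemma~\ref{code}:
\begin{itemize}
\item[(a)] $v$ is a cycle maximum if and only if $w_v$ ends with $1$;
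\item[(b)] $v$ is a left-to-right maximum if and only if $w_v$ begins with $1$;
\item[(c)] $\theta([v])=[v]$ if and only if $w_v$ contains no $0$.
\end{itemize}
Let $\Phi$ reverse each of the words $w_v$. This preserves (\ref{hist}) and
(c), and exchanges (a) with (b).
\end{proof}

We call $(w_1,\ldots,w_n)$ the {\em history} of $\theta$.

\subsubsection*{Example}

$$
\begin{array}{|c|c|c|c|c|}
\hline
 & \mbox{sequence} & \mbox{cycles} & \mbox{code} & \mbox{history}\\
\hline
\theta & 2,5,3,1,6,4 & (1,2,5,6,4)(3) & 2\,5\,3\,5\,6\,6
 & 0,\,10,\,01,\,00,\,110,\,11\\
\hline
\Phi(\theta) & 3,2,6,5,4,1 & (1,3,6)(2)(4,5) & 3\,2\,6\,5\,5\,6
 & 0,\,01,\,10,\,00,\,011,\,11\\
\hline
\end{array}
$$
The cycle maxima of $\theta$ are $3,6$ and its left-to-right maxima are
$2,5,6$. For $\Phi(\theta)$ it is the other way round.

\medskip

\noindent
{\bf Remark.} One may reverse a single word $w_v$. This exchanges the
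properties ``$v$ is a cycle maximum'' and ``$v$ is a left-to-right maximum'',
and changes neither property for any other element. Thus $\Phi$ is a product of
$n$ commuting involutions. Summing over the orbits of the group they generate,
we see that the polynomial counting $\Sn$ by cycles and left-to-right maxima is
a sum of terms of the form $(xy)^j(x+y)^k$.

\section{Rooted hypermaps}

A {\em hypermap} is a pair $(\sigma,\alpha)$ of permutations of a finite set of
{\em darts} which generates a transitive group. Its {\em vertices} are the
cycles of $\sigma$ and its {\em hyper-edges} those of $\alpha$. A {\em rooted}
hypermap has a distinguished dart, and is taken up to renamings of the darts
that respect the root.

Bijections between rooted hypermaps (equivalently, subgroups of finite index in
the free group of rank two) and indecomposable permutations were given by
A. W. M. Dress and R. Franz \cite{df}, by T. Sillke \cite{sil}, and in
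\cite{omr}. The last one has the properties stated in Theorem~\ref{hyp} below
\cite[Theorem 1]{cori}. We construct another one with these properties. It
starts from the usual idea of numbering the darts in the order in which they
are discovered from the root.

\subsection{Standard numbering}

Let $\sigma,\alpha\in\Sn$ have codes $s$ and $a$, and put
$$W_v\ =\ s_v\ldots s_2\,s_1\,a_1\,a_2\ldots a_v.$$

\begin{Definition}
The pair $(\sigma,\alpha)$ is {\em standard} if, for $1\leq v<n$, the word
$W_v$ contains a letter greater than $v$, and the leftmost such letter is
$v+1$.
\end{Definition}

\begin{Lemma}\label{std}
Every standard pair is a hypermap. Every rooted hypermap has exactly one
numbering of its darts, with the root numbered $1$, which makes it standard.
\end{Lemma}

\begin{proof}
The darts $s_i$ and $a_i$ lie in the orbit of $i$. So in a standard pair each
dart $v+1$ lies in the orbit of a smaller one, which gives transitivity.

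Now take a rooted hypermap in which the numbers $1,\ldots,v$ have been
assigned, with $1\leq v<n$. For $i\leq v$, the dart $s_i$ is the first of
$\sigma(i),\sigma^2(i),\ldots$ outside $[i-1]$, and similarly for $a_i$. Hence
$W_v$, as a sequence of darts, does not depend on how the numbering is
completed. It contains an unnumbered dart, since otherwise (\ref{max}) would
make $[v]$ stable under both $\sigma$ and $\alpha$. The condition on $W_v$
holds if and only if the leftmost unnumbered dart receives the number $v+1$.
\end{proof}

\subsection{Bijection}

\begin{Theorem}\label{hyp}
For $n\geq1$ there is a bijection from the rooted hypermaps with $n$ darts onto
the indecomposable permutations of ${\mathcal S}_{n+1}$, which takes the number
of hyper-edges to the number of cycles and the number of vertices to the number
of left-to-right maxima.
\end{Theorem}

\begin{proof}
By Lemmas \ref{code} and \ref{std}, a rooted hypermap amounts to the word $W_n$
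of a standard pair. Write this word into $2n$ empty cells, placing the letters
$1,2,\ldots,n$ in turn. The letter $v$ can only go into the empty cells of
$W_v$. The pair is standard exactly when, for each $v>1$, some cell of
$W_{v-1}$ is still empty at this turn and the leftmost one receives $v$. The
other empty cells of $W_v$ receive $v$ or not at will, except that $n$ must
fill them all. Record this choice by a binary word $u_v$.

The zeros of $u_v$ are the cells of $W_v$ left empty. At the next turn one of
them is forced and two new cells appear. So the possible sequences are those
with
$$|u_1|=2,\qquad |u_v|_0>0\ \mbox{ and }\ |u_{v+1}|=|u_v|_0+1\quad(v<n),
\qquad |u_n|_0=0.$$
By (\ref{hist}) and (c), the sequences $(0,u_1,\ldots,u_n)$ are then exactly
the histories of the indecomposable permutations of ${\mathcal S}_{n+1}$.
Finally, $u_v$ begins with $1$ if and only if $s_v=v$, which happens once for
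each cycle of $\sigma$. It ends with $1$ if and only if $a_v=v$, which happens
once for each cycle of $\alpha$. We conclude by (a) and (b).
\end{proof}

\subsubsection*{Example}

For $\theta=2,5,3,1,6,4$ the words $u_v$ are $10,01,00,110,11$. They give
$s=1\,3\,4\,4\,5$ and $a=2\,2\,4\,5\,5$, that is,
$$\sigma=(1)(2,3,4)(5),\qquad \alpha=(1,2)(3,4,5).$$
This hypermap has three vertices and two hyper-edges.

\section{Bivariate polynomials}

Let $H_n(x,y)$ be the polynomial in which the coefficient of $x^py^q$ is the
number of rooted hypermaps with $n$ darts, $p$ hyper-edges and $q$ vertices. By
Theorem~\ref{hyp} it also counts the indecomposable permutations of
${\mathcal S}_{n+1}$ by cycles and left-to-right maxima.

\subsection{A symmetric inductive formula}

\begin{propo}\label{rec}
The polynomials $H_n$, together with auxiliary polynomials $Q_n(t)$ with
coefficients in ${\mathbb Z}[x,y]$, are determined by $Q_1=1$ and
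$$(x+t)(y+t)\,Q_n(t+1)\ =\ H_n+t\,Q_{n+1}(t)\qquad(n\geq1).$$
\end{propo}

\begin{proof}
Give a sequence of binary words a factor $x$ for each word ending with $1$ and
a factor $y$ for each word beginning with $1$. Consider the sequences
$(w_1,\ldots,w_n)$ which satisfy the first two conditions of (\ref{hist}) and
in which every word contains a $0$. Let $Q_n(t)$ be the sum of their weights,
each multiplied by $t^d$, where $d=|w_n|_0-1$. Then $Q_1=1$.

The next word $w_{n+1}$ has length $d+2$. If $t$ marks its zeros, its possible
values have total weight $(y+t)(1+t)^d(x+t)$. The left-hand side thus counts
the extended sequences. Those in which $w_{n+1}$ has no $0$ are the histories
of indecomposable permutations, and contribute $H_n$. The others contribute
$tQ_{n+1}(t)$.
\end{proof}

One finds $Q_2=x+y+t$ and $Q_3=xy+(x+y+t)(x+y+t+1)$, and
$$H_1=xy,\qquad H_2=xy(x+y+1),\qquad H_3=xy\bigl(xy+(x+y+1)(x+y+2)\bigr).$$

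\subsection{Cori's formula}

In the notation of \cite{cori} we have $L'_1=x$ and $L'_{n+1}=H_n$. The
relations of \cite[Proposition 6]{cori} amount to the following identity.

\begin{coro}
The series $H(x,y)=\sum_{n\geq1}H_n(x,y)z^n$ satisfies
$$y+H(x,y)\ =\ \frac{y}{1-xz-zH(x,y+1)}.$$
\end{coro}

\begin{proof}
With $Q(t)=\sum_{n\geq1}Q_n(t)z^{n-1}$, Proposition~\ref{rec} reads
\begin{equation}\label{fe}
z(x+t)(y+t)\,Q(t+1)\ =\ H+t\,(Q(t)-1).
\end{equation}
Comparing successive powers of $z$ shows that this equation has only one
solution with $Q\in{\mathbb Z}[x,y,t][[z]]$ and $H\in{\mathbb Z}[x,y][[z]]$.
Let $c=Q(-y)$, a series with constant term $1$. Setting $t=-y$ gives $y+H=yc$.
Since $Q(t)-c$ is divisible by $z(y+t)$, we may write
$Q(t)=c\,\bigl(1+z(y+t)R(t)\bigr)$ with $R\in{\mathbb Z}[x,y,t][[z]]$.
Substituting in (\ref{fe}) and dividing by $cz(y+t)$, we get
$$z(x+t)(y+1+t)\,R(t+1)\ =\ \Bigl(\frac{c-1}{cz}-x\Bigr)+t\,(R(t)-1).$$
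This is (\ref{fe}) with $y+1$ in place of $y$. By uniqueness
$(c-1)/(cz)-x=H(x,y+1)$, that is, $1/c=1-xz-zH(x,y+1)$.
\end{proof}

\end{document}
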